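\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Berry's cancellation for individual toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for almost all eigenvalues of the two-dimensional flat torus, the second-order theory of the nodal length of arithmetic random waves holds for each eigenfunction separately. The nodal length of every flat eigenfunction with non-degenerate gradient has an asymptotic expansion to all orders, valid in every disc down to almost the Planck scale. Up to a relative error $\N^{-2+o(1)}$, where $\N$ is the multiplicity, it is an explicit function of the moduli of the Fourier coefficients, and the exponent $2$ is optimal. Only the leading term was known, with no rate (Sartori). Along these eigenvalues we deduce a non-central limit theorem for non-Gaussian and dependent coefficients, and we find both moderate deviation tails of the Gaussian nodal length up to speed $\N^{1-o(1)}$. The proof rests on a splitting property for additive relations of unbounded length among lattice points on a circle.
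\end{abstract}

\section{Introduction}

Random eigenfunctions are studied as a model for individual ones, but their finest known properties are statements about averages. The main example is the \emph{cancellation} discovered by Berry \cite{Be}: the nodal length fluctuates much less than its natural scaling suggests. For Gaussian eigenfunctions on the torus, Krishnapur, Kurlberg and Wigman \cite{KKW} computed the variance, Marinucci, Peccati, Rossi and Wigman \cite{MPRW} found a non-Gaussian limit law, and Peccati and Rossi \cite{PR} bounded the distance to that law. Their tools, the Kac--Rice formula and Wiener chaos, give no information about a prescribed eigenfunction.

In this paper we remove the randomness. For almost all eigenvalues we prove a formula for the nodal length of an individual eigenfunction, with an error far below the size of the Gaussian fluctuations. The cancellation, the variance and the limit law then follow by inserting random coefficients into the formula. Since no eigenfunction is excluded, the formula also controls events of exponentially small probability.

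\subsection{Setup}

Let $\T:=\R^2/\Z^2$, and let $S$ be the set of positive integers that are sums of two squares. We identify $\Z^2$ with $\Z[i]$ and put, for $n\in S$,
$$
\Lambda_n:=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \N_n:=|\Lambda_n|,\qquad E_n:=4\pi^2n .
$$
The space $\mathcal E_n$ of real solutions of $\Delta f+E_nf=0$ on $\T$ consists of the functions
$$
f=\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda,\qquad e_\lambda(x):=e^{2\pi i\langle\lambda,x\rangle},\qquad a_{-\lambda}=\overline{a_\lambda}.
$$
Fix a set $\Lambda_n^+$ containing one point of each pair $\pm\lambda$. If the $a_\lambda$, $\lambda\in\Lambda_n^+$, are independent standard complex Gaussians, then $f$ is, up to normalization, the \emph{arithmetic random wave} $T_n$.

For $f\ne0$, let $\theta_\lambda:=\arg\lambda$ and
$$
w_\lambda:=\frac{|a_\lambda|^2}{\|f\|_2^2},\qquad
z:=\sum_{\lambda\in\Lambda_n}w_\lambda e^{2i\theta_\lambda},\qquad
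P_j:=\sum_{\lambda\in\Lambda_n}w_\lambda^j .
$$
The number $z$ measures the anisotropy of $\nabla f$, and the $P_j$ measure the concentration of the coefficients. Note that $P_j\ge\N_n^{1-j}$. One calls $f$ \emph{flat} if $\max w_\lambda\le\N_n^{-1+o(1)}$. We call it \emph{unimodular} if all the $w_\lambda$ are equal; in that case $z=0$, because $i\Lambda_n=\Lambda_n$.

We regard $f$ also as a periodic function on $\R^2$. A domain $Q$ is \emph{admissible} if $Q=\T$, or if $Q\subset\R^2$ is a disc of radius at least
$$
r_n:=n^{-1/2}\exp\big((\log n)^{5/6}\big)=n^{-1/2+o(1)} .
$$
The \emph{nodal length} of $f$ in $Q$ and its normalized density are
$$
\LL(f;Q):=\operatorname{length}\big(f^{-1}(0)\cap Q\big),\qquad
\D(f;Q):=\frac{\LL(f;Q)}{\sqrt{E_n}\,\meas(Q)} .
$$
We omit $Q$ when $Q=\T$.

\smallskip
\noindent\textbf{Notation.} We write $\xi:=\log n$ and $\ell:=\log\log n$, and $\langle\,\cdot\,\rangle_Q$ for the average over $Q$. The constants in $\ll$ and $O(\cdot)$, and the constants $c>0$, may depend on the parameters $k$ and $\rho$ when these are present. They never depend on $n$, $f$ or $Q$.

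\subsection{Previous work}

\subsubsection{Random eigenfunctions}

Rudnick and Wigman \cite{RW} showed that $\EE[\D(T_n)]=1/(2\sqrt2)$. Let $\widehat{\mu_n}(4):=\N_n^{-1}\sum_\lambda e^{4i\theta_\lambda}\in[-1,1]$. By \cite{KKW}, as $\N_n\to\infty$,
\begin{equation}\label{e:kkw}
\Var(\LL(T_n))\sim\frac{1+\widehat{\mu_n}(4)^2}{512}\,\frac{E_n}{\N_n^2}.
\end{equation}
By \cite{MPRW}, if moreover $\widehat{\mu_n}(4)\to\eta$, then
\begin{equation}\label{e:mprw}
\N_n\big(2\sqrt2\,\D(T_n)-1\big)\xrightarrow{d}\frac{2-(1+\eta)X_1^2-(1-\eta)X_2^2}{16},
\end{equation}
with $X_1,X_2$ independent standard Gaussians. A Wasserstein bound for \eqref{e:mprw} is proved in \cite{PR}, shrinking discs are treated in \cite{BMW}, and a moderate deviation principle for slowly growing speeds is proved in \cite{MRV}. For the mean nodal volume with non-Gaussian coefficients, and the question of the variance, see \cite{KSW}.

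\subsubsection{Individual eigenfunctions}

Bourgain \cite{Bo} observed that, for most $n$, a unimodular eigenfunction seen from a uniform random point is close to a Gaussian field; see also \cite{BW}. With this \emph{derandomisation}, Sartori \cite{Sa1} found the leading term of the nodal length of flat eigenfunctions along a subset of $S$ of density one. For unimodular $f$ and a fixed disc $Q$, his theorem reads
\begin{equation}\label{e:sartori}
2\sqrt2\,\D(f;Q)=1+o(1).
\end{equation}
He left open the case of discs of radius $n^{-1/2+\epsilon}$.

The arithmetic input of these works concerns zero sums of a \emph{fixed} number of points of $\Lambda_n$ \cite{BB}. Such sums are now bounded sharply for all $n$: see \cite{CDW,XZ} for six points, and \cite{ZZ}, which uses Vojta's inequality, for any fixed number. Moments of fixed order do not, however, determine the nodal length to the precision $o(1/\N_n)$ at which \eqref{e:kkw} and \eqref{e:mprw} take place.

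\subsection{Main results}

Our results hold for the \emph{regular} integers of Definition \ref{d:regular} below. They have density one in $S$, whether or not eigenvalues are counted with multiplicity (Proposition \ref{p:density}). For a direction $\varphi\in[0,\pi)$, put
$$
\omega_\lambda:=\cos(\theta_\lambda-\varphi),\qquad
\sigma^2:=\sum_\lambda w_\lambda\omega_\lambda^2=\frac{1+\Re(ze^{-2i\varphi})}{2}.
$$

\begin{theorem}\label{t:main}
For every regular $n$, every nonzero $f\in\mathcal E_n$ and every admissible $Q$,
\begin{equation}\label{e:main}
2\sqrt2\,\D(f;Q)=1+\frac{P_2-|z|^2}{16}+O\Big(|z|^4+|z|P_2+(\log\log n)^{66}P_3\Big).
\end{equation}
If $|z|\le\rho$ for a fixed $\rho<1$, then more precisely
\begin{equation}\label{e:main2}
\D(f;Q)=\frac1{2\pi}\int_0^\pi\Big[\sigma+\frac18\sum_\lambda w_\lambda^2\Big(\frac{\omega_\lambda^4}{\sigma^3}+\frac{2\omega_\lambda^2}{\sigma}-3\sigma\Big)\Big]d\varphi+O\big((\log\log n)^{66}P_3\big).
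\end{equation}
\end{theorem}

The phases of the coefficients do not appear, and for flat $f$ the error in \eqref{e:main2} is $\N_n^{-2+o(1)}$. Up to normalization, $P_2-|z|^2$ is the expression found in \cite{MPRW,PR} for the fourth chaotic component of $\LL(T_n)$. Theorem \ref{t:main} says that this component dominates pointwise, and not only in mean square. It also explains the cancellation. The length ignores the size of $f$, and its leading term is maximal at $z=0$. A fluctuation of $z$ of order $\N_n^{-1/2}$ therefore changes the length only by a relative amount of order $\N_n^{-1}$.

We now describe the whole expansion. Normalize $\|f\|_2=1$, let $u_\varphi:=(\cos\varphi,\sin\varphi)$ and $f_\varphi:=E_n^{-1/2}\langle\nabla f,u_\varphi\rangle$, and set
\begin{equation}\label{e:F}
F_{s,t}:=sf+tf_\varphi=\sum_\lambda a_\lambda(s+it\omega_\lambda)e_\lambda .
\end{equation}
Let $\kappa_j=\kappa_j(s,t)$ be the $j$th cumulant of $F_{s,t}(x)$ for $x$ uniform on $\T$; thus $\kappa_2=s^2+\sigma^2t^2$. Define functions $G_q(s,t)$ by the identity of formal power series
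\begin{equation}\label{e:G}
\exp\Big(\sum_{j\ge1}\frac{(-1)^j\kappa_{2j}}{(2j)!}\,y^{j-1}\Big)=\sum_{q\ge0}G_q\,y^q .
\end{equation}
In particular $G_0=e^{-\kappa_2/2}$, $G_1=G_0\kappa_4/24$ and $G_2=G_0(\kappa_4^2/1152-\kappa_6/720)$. Finally, for a function $G(s,t)$ that may depend on $\varphi$, let
$$
[G](s,t):=G(s,0)-\frac{G(s,t)+G(s,-t)}2,\qquad
\K(G):=\frac1{4\pi^2}\int_0^\pi\!\!\iint_{\R^2}\frac{[G](s,t)}{t^2}\,ds\,dt\,d\varphi .
$$

\begin{theorem}\label{t:all}
Fix $k\ge1$ and $\rho<1$. For every regular $n$, every nonzero $f\in\mathcal E_n$ with $|z|\le\rho$, and every admissible $Q$,
$$
\D(f;Q)=\sum_{q=0}^{k-1}\K(G_q)+O\big((\log\log n)^{33k}P_{k+1}\big).
$$
\end{theorem}

For flat $f$ the error is $\N_n^{-k+o(1)}$. The main term does not depend on $Q$, so the nodal set equidistributes down to the radius $r_n$ faster than any power of $\N_n$. The next result sharpens \eqref{e:sartori} and locates the first order at which the phases matter.

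\begin{theorem}\label{t:sharp}
For regular $n$, every unimodular $f\in\mathcal E_n$ satisfies
$$
\LL(f)=\frac{\sqrt{E_n}}{2\sqrt2}\Big(1+\frac1{16\N_n}+O\Big(\frac{(\log\N_n)^{66}}{\N_n^2}\Big)\Big).
$$
If moreover $n$ is large, $5\mid n$ and $25\nmid n$, then there are unimodular $f,g\in\mathcal E_n$ with
$$
\LL(f)-\LL(g)\gg\sqrt{E_n}\,\N_n^{-2}.
$$
\end{theorem}

The divisibility condition holds for a positive proportion of $S$. Hence no function of the moduli alone can improve on \eqref{e:main2}, apart from the power of $\log\log n$.

We turn to random coefficients. In the next two statements $n\to\infty$ through regular integers.

\begin{corollary}\label{c:univ}
Let $f_n$ be arbitrary random nonzero elements of $\mathcal E_n$, and let $Q_n$ be admissible. Suppose that $(\sqrt{\N_n}\,z,\N_nP_2)\xrightarrow{d}(Z,W)$ and that $\N_n^{3/2}P_3$ is tight. Then
$$
\N_n\big(2\sqrt2\,\D(f_n;Q_n)-1\big)\xrightarrow{d}\frac{W-|Z|^2}{16}.
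$$
In particular, let the moduli $|a_\lambda|$, $\lambda\in\Lambda_n^+$, be independent copies of a fixed variable $A>0$ with $\EE A^2=1$, $\EE A^4=m_4$ and $\EE A^6<\infty$, and let the phases be chosen in any way. If $\widehat{\mu_n}(4)\to\eta$, the limit is
$$
\frac{m_4-(m_4-1)\big((1+\eta)X_1^2+(1-\eta)X_2^2\big)}{16}.
$$
\end{corollary}

\begin{theorem}\label{t:mdp}
Let $R_n:=\LL(T_n)/\EE[\LL(T_n)]-1$. If $\N_nt_n\to\infty$ and $t_n\le(\log\log n)^{-400}$, then
$$
\log\PP(R_n<-t_n)\sim-\frac{8\N_nt_n}{1+|\widehat{\mu_n}(4)|},\qquad
\log\PP(R_n>t_n)\sim-\N_n\sqrt{8t_n}.
$$
\end{theorem}

The two tails have different causes. A deficit of length comes from a small anisotropy shared by all coefficients. An excess comes from a single large coefficient, and is invisible in \eqref{e:mprw}, whose limit is bounded above.

\begin{remark}
The Gaussian results \eqref{e:kkw} and \eqref{e:mprw} hold along every sequence with $\N_n\to\infty$. We do not prove our theorems in that generality. Property (R2) below fails for large $n$ with $\N_n\ge(\log n)^2$, because it would produce more distinct subset sums of $\Lambda_n$ than there are lattice points of modulus at most $\N_n\sqrt n$.
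\end{remark}

\section{Outline of our approach}

\subsection{About the proofs of the main results}

As in \cite{Bo}, we evaluate a fixed eigenfunction at a random point. We work with characteristic functions rather than with moments of fixed order. By \eqref{e:F}, the characteristic function of $(f,f_\varphi)$ is $\langle e^{iF}\rangle_Q$, where $F=F_{s,t}$ is again an eigenfunction. To count zeros accurately we need this average when $\|F\|_2$ exceeds every power of $\N_n$. This involves additive relations that may use every point of $\Lambda_n$ many times.

\subsubsection{On the arithmetic input}

Non-trivial relations cannot be excluded, since each small prime factor $p\equiv1\pmod 4$ of $n$ creates some. We show that they stay inside small sets.

\begin{definition}\label{d:regular}
An integer $n\in S$, $n\ge100$, is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $\xi^{1/4}\le\N_n\le16\,\xi^{3/4}$.
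\item[(R2)] There is a partition of $\Lambda_n$ into sets $B=-B$ with $|B|\le\ell^7$, called \emph{blocks}, with the following property. For all integers $c_\lambda$ with $|c_\lambda|\le\exp(\ell^2)$, either $\sum_{\lambda\in B}c_\lambda\lambda=0$ for every block $B$, or
$$
\Big|\sum_{\lambda\in\Lambda_n}c_\lambda\lambda\Big|\ge\sqrt n\,\exp(-\xi^{4/5}).
$$
\end{itemize}
\end{definition}

\begin{proposition}\label{p:density}
Let $S^*$ be the set of regular integers. As $X\to\infty$,
$$
\sum_{n\in S^*,\,n\le X}1\sim\sum_{n\in S,\,n\le X}1,\qquad
\sum_{n\in S^*,\,n\le X}\N_n\sim\sum_{n\in S,\,n\le X}\N_n .
$$
\end{proposition}

The proof, in \S\ref{s:arith}, removes the prime factors of $n$ one at a time. For relations of fixed length this idea goes back to Bombieri and Bourgain \cite{BB}; near-relations of fixed length are studied in \cite{BMW,Sa2}. We can treat all lengths at once because each new prime only doubles the number of lattice points, while the logarithms of the prime factors of a typical $n$ grow at a faster geometric rate.

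For $F=\sum_\lambda b_\lambda e_\lambda$, write $F_B:=\sum_{\lambda\in B}b_\lambda e_\lambda$. Throughout we put
$$
\delta:=\exp(-\ell^{3/2}).
$$
By (R1), $\delta$ is eventually smaller than any negative power of $\N_n$. Property (R2) makes the blocks of an eigenfunction almost independent.

\begin{proposition}\label{p:factor}
Let $n$ be regular and large, and let $Q$ be an admissible disc. For every $F=\sum b_\lambda e_\lambda\in\mathcal E_n$ with $\max|b_\lambda|\le2\delta^{-2}$,
$$
\langle e^{iF}\rangle_Q=\prod_B\langle e^{iF_B}\rangle_\T+O\big(e^{-\sqrt\xi}\big).
$$
\end{proposition}

\subsubsection{On the proofs of Theorems \ref{t:main} and \ref{t:all}}\label{ss:standing}

Fix $k$ and $\rho$. In the next two propositions, $n$ is regular and large in terms of $k$ and $\rho$, and $f\in\mathcal E_n$ satisfies $\|f\|_2=1$ and $|z|\le\rho$. We set
$$
\varepsilon:=16\,\ell^{32}P_{k+1}^{1/k},\qquad G:=G_0+\dots+G_{k-1},\qquad
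\chi(s,t):=\prod_B\big\langle e^{i(F_{s,t})_B}\big\rangle_\T .
$$
All estimates are uniform in $\varphi$. Since $P_{k+1}\ge\N_n^{-k}$, we have $\delta^{1/2}\ll\varepsilon^k$.

\begin{proposition}\label{p:edge}
For $q<k$, the function $G_q/G_0$ is a polynomial of bounded degree with coefficients $O(\varepsilon^q)$. If $\varepsilon\le4^{-4}$, then moreover:
\begin{enumerate}
\item $|\chi-G|\ll\varepsilon^k$ whenever $s\in[-\ell,\ell]$ and $t\in[-\ell,\ell]\cup\{t\in\mathbb C:|t|\le2\}$;
\item $|\chi|+|G|\ll e^{-c\ell^2}$ on $\R^2\setminus[-\ell,\ell]^2$.
\end{enumerate}
\end{proposition}

This is an Edgeworth expansion. Such expansions were combined with the Kac--Rice formula in \cite{AP,BCP,DNN}, for trigonometric polynomials with independent random coefficients. Our last step compares the nodal length with a smoothed version, built from the Fej\'er probability density
$$
\psi(u):=\frac1{2\pi}\int_{|s|\le\delta^{-2}}(1-\delta^2|s|)\,e^{isu}\,ds .
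$$

\begin{proposition}\label{p:smooth}
If $\varepsilon\le4^{-4}$ and $Q$ is an admissible disc, then $\langle\psi(f)\rangle_Q\ll\ell$ and
$$
\D(f;Q)=\frac12\int_0^\pi\!\!\int_0^1\big\langle\psi(f)|f_\varphi|\big\rangle_{Q+\tau u_\varphi/\sqrt{E_n}}\;d\tau\,d\varphi+O(\delta^{1/2}).
$$
\end{proposition}

Propositions \ref{p:factor} and \ref{p:edge} are proved in \S\ref{s:char}. Proposition \ref{p:smooth} and Theorems \ref{t:all} and \ref{t:main} are proved in \S\ref{s:length}, and the remaining results in \S\ref{s:cons}.

\subsection{A technical result}

The number and position of the frequencies in a block vary with $n$, so we need a Cram\'er condition that is uniform over all eigenfunctions. This is Point 3 below. Points 1 and 2 are classical; see \cite{Zy}.

\begin{lemma}\label{l:cramer}
Let $n\in S$ and $F=\sum b_\lambda e_\lambda\in\mathcal E_n$.
\begin{enumerate}
\item An odd number of points of $\Lambda_n$ cannot have zero sum. In particular, the odd moments of $F$ vanish.
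\item Four points of $\Lambda_n$ with zero sum form two opposite pairs, and
$$\langle F^4\rangle_\T=3\|F\|_2^4-3\sum_\lambda|b_\lambda|^4.$$
\item $|\langle e^{iF}\rangle_\T|\le\exp\big(-\frac3{32}\min(\|F\|_2^2,1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After division by a power of $1+i$, all points of $\Lambda_n$ are congruent to $1$ modulo $1+i$. This gives Point 1. A chord of a circle which is not a diameter is determined by its midpoint. This gives the pairing in Point 2, and the formula follows by inclusion--exclusion.

For Point 3, let $m:=\langle e^{iF}\rangle_\T$ and $v:=\min(\|F\|_2^2,1)$. For $y\in\T$, the function $D_y:=F(\cdot+y)-F$ belongs to $\mathcal E_n$. The continuous map $y\mapsto\|D_y\|_2^2$ vanishes at $0$ and has mean $2\|F\|_2^2$, so it equals $v$ at some $y$. For that $y$, Point 2 yields
$$
\|e^{iD_y}-1\|_2^2=\langle2-2\cos D_y\rangle_\T\ge v-\tfrac1{12}\langle D_y^4\rangle_\T\ge\tfrac34v .
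$$
On the other hand,
$$
\|e^{iD_y}-1\|_2=\|e^{iF(\cdot+y)}-e^{iF}\|_2\le2\|e^{iF}-m\|_2=2\sqrt{1-|m|^2}.
$$
Hence $|m|^2\le1-3v/16$.
\end{proof}

\section{Proof of Proposition \ref{p:density}}\label{s:arith}

Call a prime \emph{split} if it is congruent to $1$ modulo $4$. Let $h$ be either the indicator of $S$, in which case we put $\varkappa:=1/2$, or the function $n\mapsto\N_n/4$, in which case we put $\varkappa:=1$. Both are multiplicative, with $h(p)=2\varkappa$ at split primes and $h(p)=0$ at the other odd primes. Let $L:=\log X$. By the theorems of Landau and Gauss,
$$
H:=\sum_{n\le X}h(n)\asymp XL^{\varkappa-1}.
$$
We discard sets of integers of total $h$-weight $o(H)$, starting with $n\le\sqrt X$, and show that the remaining $n\in S$ are regular. Put
$$
y:=\exp\big((\log L)^9\big),\qquad K:=\exp\big((\log L)^2\big).
$$

\smallskip
\noindent\emph{Step 1: the sizes of the prime factors.}
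Let $\varrho_t(n):=\prod(v_p(n)+1)$, where the product runs over split primes $p\le t$ and $v_p$ is the $p$-adic valuation. Then $\N_n=4\varrho_X(n)$ for $n\in S$, $n\le X$.

We use the following standard bound \cite[Chapter III.3]{Te}. If $g\ge0$ is multiplicative and $g(p^j)\le A_1A_2^j$ with $A_2<2$, then
$$
\sum_{n\le X}g(n)\ll_{A_1,A_2}\frac XL\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big).
$$
Take $g=h\varrho_t^\alpha$ with $|\alpha|\le1$ and $t\ge3$, so that $g(p^j)\le(j+1)^2$. Mertens' estimate for split primes gives
$$
\sum_{n\le X}h(n)\varrho_t(n)^\alpha\ll H\,\big(\log\min(t,X)\big)^{\varkappa(2^\alpha-1)} .
$$
Choose $\alpha=1/10$ and note that $2^{1/10}-1<0.072$. By Markov's inequality, the integers with $\varrho_t(n)>(\log t)^{3/4}$ have weight $\ll H(\log t)^{-0.003}$. We sum this over $t=\exp(e^j)$, for integers $j\ge\log\log y$, and use monotonicity in $t$. Outside a set of weight $o(H)$ we obtain
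\begin{equation}\label{e:growth}
4\varrho_t(n)\le9(\log t)^{3/4}\qquad\text{for all }t\ge y .
\end{equation}
Next choose $\alpha=-1/2$ and $t=X$. Since $\varkappa(1-2^{-1/2})>1/8$, the integers with $\varrho_X(n)<L^{1/4}$ have weight $o(H)$. As $L/2\le\xi\le L$, the remaining $n\in S$ satisfy (R1). In particular $h(n)\ll L^{3/4}$, so we may discard any further set of $O(XL^{-2})$ integers. We discard the $O(X/y)$ multiples of squares of primes $p>y$.

\smallskip
\noindent\emph{Step 2: the arguments of the prime factors.}
For $d\in S$, let $\mathcal G_d$ be the set of sums $\sum_{\lambda\in\Lambda_d}c_\lambda\lambda$ with integers $|c_\lambda|\le K$. Put $M_d:=(2K+1)^{\N_d}$. Then $|\mathcal G_d|\le M_d$, and $M_d\ge L^{10}$ for large $X$. Call $\varpi\in\Z[i]$ \emph{$d$-resonant} if $|\varpi|^2\ge M_d^{10}$ and there are $\alpha,\beta\in\mathcal G_d$ with
\begin{equation}\label{e:res}
|\varpi\alpha+\overline\varpi\beta|<M_d^{-4}\,|\varpi|\max(|\alpha|,|\beta|).
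\end{equation}
If, say, $|\alpha|\ge|\beta|$, then \eqref{e:res} means that $\alpha\neq0$ and $|\varpi/\overline\varpi+\beta/\alpha|<M_d^{-4}$. So each pair $(\alpha,\beta)$ confines $\varpi$ to two sectors of aperture $O(M_d^{-4})$. For $Y\ge1$, such a sector contains $O(M_d^{-4}Y+\sqrt Y)$ Gaussian integers with $|\varpi|^2\le Y$. Summing over pairs and over dyadic values of $Y$,
$$
\sum_{\substack{\varpi\ d\text{-resonant}\\|\varpi|^2\le X}}\frac1{|\varpi|^2}\ll M_d^2\big(M_d^{-4}L+M_d^{-5}\big)\ll L^{-10}.
$$
Hence only $O(XL^{-10}\sum_{d\le X}1/d)=O(XL^{-9})$ integers $n\le X$ are divisible by $d|\varpi|^2$ for some $d\in S$ and some $d$-resonant $\varpi$. We discard them.

\smallskip
\noindent\emph{Step 3: the blocks.}
Write a remaining $n\in S$ as $n=n_0p_1\cdots p_m$, where $p_1<\dots<p_m$ are its split prime factors larger than $y$. Let $p_j=\varpi_j\overline{\varpi_j}$ and $n_j:=n_0p_1\cdots p_j$. Since $p_j\nmid n_{j-1}$, unique factorization gives
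$$
\Lambda_{n_j}=\varpi_j\Lambda_{n_{j-1}}\sqcup\overline{\varpi_j}\Lambda_{n_{j-1}} .
$$
We declare $\Lambda_{n_0}$ to be a single block. The blocks of $\Lambda_{n_j}$ are the sets $\varpi_jB$ and $\overline{\varpi_j}B$, where $B$ is a block of $\Lambda_{n_{j-1}}$. They are symmetric, and by \eqref{e:growth} their size is
$$
\N_{n_0}=4\varrho_y(n)\le9(\log L)^{27/4}\le\ell^7 .
$$
Again by \eqref{e:growth}, and because $(\log p_j)^{1/4}\ge(\log L)^{9/4}$,
$$
\log M_{n_{j-1}}\ll(\log L)^2(\log p_j)^{3/4}=o(\log p_j).
$$
Thus $p_j\ge M_{n_{j-1}}^{10}$. By Step 2, inequality \eqref{e:res} fails for $d=n_{j-1}$, $\varpi=\varpi_j$ and all $\alpha,\beta\in\mathcal G_d$.

Let $n_0'$ be the part of $n_0$ composed of split primes, and set
$$
\gamma_j:=(n_0')^{-1/2}\prod_{0\le i<j}M_{n_i}^{-4}.
$$
We claim that $|\sum_{\lambda\in\Lambda_{n_j}}c_\lambda\lambda|\ge\gamma_j\sqrt{n_j}$ whenever $|c_\lambda|\le K$ and the sum over some block is nonzero. For $j=0$, all points of $\Lambda_{n_0}$ are divisible by one Gaussian integer of norm $n_0/n_0'$, which proves the claim. For $j\ge1$, the sum equals $\varpi_j\alpha+\overline{\varpi_j}\beta$ with $\alpha,\beta\in\mathcal G_{n_{j-1}}$. By induction $\max(|\alpha|,|\beta|)\ge\gamma_{j-1}\sqrt{n_{j-1}}$, and the failure of \eqref{e:res} gives the claim.

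Finally, $n_0'$ has at most $\N_{n_0}$ prime factors counted with multiplicity, all at most $y$. Also $\sum_{i<m}\N_{n_i}\le\N_n$. Therefore
$$
\log(1/\gamma_m)\ll(\log L)^{16}+\N_n(\log L)^2=o(\xi^{4/5}).
$$
Since $K\ge\exp(\ell^2)$, this proves (R2). \qed

\section{Proofs of Propositions \ref{p:factor} and \ref{p:edge}}\label{s:char}

\begin{proof}[Proof of Proposition \ref{p:factor}]
Let $K:=\lfloor\exp(\ell^2)\rfloor$. The function $e^{iF}$ is the product over $\lambda\in\Lambda_n^+$ of the factors
$$
\exp\big(ib_\lambda e_\lambda+i\overline{b_\lambda}e_{-\lambda}\big)=\sum_{c\in\Z}\gamma_{\lambda,c}\,e_{c\lambda}.
$$
Each factor has modulus one, so $|\gamma_{\lambda,c}|\le1$. Since $K\ge4e|b_\lambda|$, the exponential series gives
$$
\sum_{|c|>K}|\gamma_{\lambda,c}|\le\sum_{j>K}\frac{(2|b_\lambda|)^j}{j!}\le2^{-K}.
$$
Truncating every factor to $|c|\le K$ therefore changes both $\langle e^{iF}\rangle_Q$ and $\prod_B\langle e^{iF_B}\rangle_\T$ by $O(\N_n2^{-K})$.

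Expand the truncated product. It has at most $(2K+1)^{\N_n}\le\exp(\xi^{4/5})$ terms, with coefficients of modulus at most one and frequencies $v=\sum_{\lambda\in\Lambda_n^+}c_\lambda\lambda$. The terms in which every block sum vanishes are constant, and they add up to the truncated version of $\prod_B\langle e^{iF_B}\rangle_\T$. For any other term, (R2) gives
$$
|\langle e_v\rangle_Q|\ll\frac1{r_n|v|}\le\exp(\xi^{4/5}-\xi^{5/6}).
$$
The total error is $O\big(\N_n2^{-K}+\exp(2\xi^{4/5}-\xi^{5/6})\big)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:edge}]
Write $F=F_{s,t}$. By (R2), a zero sum of at most $2k$ points of $\Lambda_n$ vanishes in each block. So the joint moments of the $F_B$ of total order at most $2k$ are those of independent variables, and
\begin{equation}\label{e:add}
\kappa_{2j}=\sum_B\kappa_{2j}(F_B)\qquad(1\le j\le k).
\end{equation}
This is an identity of polynomials in $(s,t)$, so it also holds for complex arguments.

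Suppose that $|s|,|t|\le\ell$. Then $|F_B|\le m_B:=2\ell^8\max_{\lambda\in B}|a_\lambda|$. Since $\sum w_\lambda=1$, H\"older's inequality gives $P_j\le P_{k+1}^{(j-1)/k}$ for $2\le j\le k+1$. Using $j\le2(j-1)$, we get
\begin{equation}\label{e:mB}
\sum_Bm_B^{2j}\le(4\ell^{16})^jP_j\le\varepsilon^{j-1}\qquad(2\le j\le k+1).
\end{equation}
The function $u\mapsto\log\langle e^{iuF_B}\rangle_\T$ is analytic and bounded by an absolute constant for $|u|\le1/(2m_B)$. It is even, by Lemma \ref{l:cramer}. Cauchy's estimates give $|\kappa_{2j}(F_B)|\ll m_B^{2j}$, and hence
\begin{equation}\label{e:kappa}
|\kappa_{2j}(s,t)|\ll\varepsilon^{j-1}\qquad(2\le j\le k).
\end{equation}
The coefficients of the polynomial $\kappa_{2j}$ obey the same bound. With \eqref{e:G}, this proves the first assertion.

Now let $\varepsilon\le4^{-4}$. Then $m_B\le1/4$, by \eqref{e:mB} with $j=2$. The Taylor remainder of the logarithm after order $2k$, at $u=1$, is therefore $O(m_B^{2k+2})$. By \eqref{e:add} and \eqref{e:mB},
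$$
\chi=G_0\exp\Big(\sum_{j=2}^k\frac{(-1)^j\kappa_{2j}}{(2j)!}+O(\varepsilon^k)\Big).
$$
On the region of Point 1 we have $|G_0|\le e^2$. Expanding the exponential and using \eqref{e:kappa} proves Point 1.

For Point 2, let $(s,t)$ be real and put $V_B:=\|F_B\|_2^2$. On the boundary of $[-\ell,\ell]^2$ we have $V_B\le m_B^2\le1$, so
$$
\sum_B\min(V_B,1)=s^2+\sigma^2t^2\ge\tfrac12(1-\rho)\ell^2 .
$$
The left side does not decrease along rays from the origin, so the lower bound holds outside the square as well. Point 3 of Lemma \ref{l:cramer} now bounds $\chi$. The bound for $G$ follows from the first assertion and from $\sigma^2\ge(1-\rho)/2$.
\end{proof}

\section{Proofs of Proposition \ref{p:smooth} and Theorems \ref{t:all} and \ref{t:main}}\label{s:length}

We use a classical bound; see \cite{Ti}. A nonzero sum of $m$ exponentials $c_je^{i\omega_j\tau}$ with $|\omega_j|\le1$ has $O(m+R)$ zeros in any interval of length $R$.

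Consequently, almost every horizontal or vertical chord of a disc $Q$ of radius $r$ meets $f^{-1}(0)$ in $O(\N_n+r\sqrt{E_n})$ points. Integrating over the two families of chords gives $\LL(f;Q)\ll r(\N_n+r\sqrt{E_n})$. For regular $n$, every nonzero $f\in\mathcal E_n$ and every admissible disc $Q$, we obtain
\begin{equation}\label{e:trivial}
\D(f;Q)\ll1 .
\end{equation}
By periodicity, $\D(f;Q)\to\D(f)$ as $r\to\infty$. It therefore suffices to treat discs from now on.

\begin{proof}[Proof of Proposition \ref{p:smooth}]
For $x\in\R^2$, let $g(\tau):=f(x+\tau u_\varphi/\sqrt{E_n})$. Let $\nu_u(x,\varphi)$ be the number of $\tau\in[0,1]$ with $g(\tau)=u$. Since $\|f_\varphi\|_2=\sigma>0$, the function $g$ is non-constant for almost every $x$, and then $\nu_u\ll\N_n$ for all $u$. Moreover $|g'|,|g''|\le\sqrt{\N_n}\le\xi$.

\smallskip
\noindent\emph{Step 1: reduction to segments.}
The nodal set $\Gamma$ is a locally finite union of smooth arcs; let $\mathbf n$ be its unit normal. The map $(y,\tau)\mapsto y-\tau u_\varphi/\sqrt{E_n}$ on $\Gamma\times[0,1]$ has Jacobian $|\langle u_\varphi,\mathbf n(y)\rangle|/\sqrt{E_n}$, and it takes the value $x$ exactly $\nu_0(x,\varphi)$ times. Let $Q^\pm$ be the discs concentric with $Q$ of radii $r\pm E_n^{-1/2}$. Since $\int_0^\pi|\cos\varphi|\,d\varphi=2$, the area formula gives
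$$
\frac{\sqrt{E_n}}2\int_0^\pi\!\!\int_{Q^-}\nu_0\,dx\,d\varphi\le\LL(f;Q)\le\frac{\sqrt{E_n}}2\int_0^\pi\!\!\int_{Q^+}\nu_0\,dx\,d\varphi .
$$
As $\N_n/(r\sqrt{E_n})\ll\delta$, it follows that
\begin{equation}\label{e:crofton}
\D(f;Q)=\frac12\int_0^\pi\langle\nu_0\rangle_Q\,d\varphi+O(\delta).
\end{equation}

\smallskip
\noindent\emph{Step 2: small values.}
Suppose that $|s|,|t|\le\delta^{-2}$ and $(s,t)\notin[-\ell,\ell]^2$. By Propositions \ref{p:factor} and \ref{p:edge}, $|\langle e^{iF_{s,t}}\rangle_Q|\ll e^{-c\ell^2}\ll\delta^4$. Therefore
$$
\int_{|s|\le\delta^{-2}}|\langle e^{isf}\rangle_Q|\,ds\ll\ell,\qquad
\iint_{|s|,|t|\le\delta^{-2}}|\langle e^{iF_{s,t}}\rangle_Q|\,ds\,dt\ll\ell^2 .
$$
The first bound gives $\langle\psi(f)\rangle_Q\ll\ell$. Majorizing indicators of intervals by Fej\'er kernels, we also get, for $\alpha,\beta\ge\delta^2$,
\begin{equation}\label{e:small}
\langle\mathbf 1_{|f|\le\alpha}\rangle_Q\ll\alpha\ell,\qquad
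\langle\mathbf 1_{|f|\le\alpha,\ |f_\varphi|\le\beta}\rangle_Q\ll\alpha\beta\ell^2 .
\end{equation}
The same bounds hold for all translates of $Q$.

Call $x$ \emph{bad} if $|g(\tau_0)|\le\delta$ for some $\tau_0\in[0,1]$ that is an endpoint or a critical point of $g$. By \eqref{e:small}, the endpoints account for a proportion $O(\delta\ell)$ of $Q$. If $\tau_0$ is a critical point, then $|g|\le2\delta$ and $|g'|\le\sqrt{\delta\xi}$ on a subinterval of $[0,1]$ of length $\sqrt{\delta/\xi}$. By Fubini's theorem and \eqref{e:small}, this happens for a proportion
$$
\ll\sqrt{\xi/\delta}\cdot\delta\sqrt{\delta\xi}\,\ell^2=\delta\xi\ell^2
$$
of the points $x\in Q$.

\smallskip
\noindent\emph{Step 3: smoothing.}
If $x$ is not bad, then $\nu_u=\nu_0$ for $|u|\le\delta$. The mass of $\psi$ outside $[-\delta,\delta]$ is $O(\delta)$. Thus
$$
\Big\langle\Big|\nu_0-\int_\R\psi(u)\nu_u\,du\Big|\Big\rangle_Q\ll\N_n\delta\xi\ell^2\ll\delta^{1/2}.
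$$
By a change of variables, $\int_\R\psi(u)\nu_u\,du=\int_0^1\psi(g)|g'|\,d\tau$. Substituting in \eqref{e:crofton} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
For bounded $n$ all terms are $O(1)$ and $P_{k+1}\gg1$. So we may work under the assumptions of \S\ref{ss:standing}, and it suffices to show that
\begin{equation}\label{e:goal}
\D(f;Q)=\K(G)+O(\ell\varepsilon^k).
\end{equation}
The first assertion of Proposition \ref{p:edge} gives
\begin{equation}\label{e:Gq}
|[G_q](s,t)|\ll\varepsilon^qe^{-cs^2}\min(1,t^2)\qquad(q<k),
\end{equation}
and hence $\K(G_q)\ll\varepsilon^q$. If $\varepsilon>4^{-4}$, then \eqref{e:goal} follows from this and \eqref{e:trivial}. We assume $\varepsilon\le4^{-4}$.

Let $Q'$ be a translate of $Q$, and let $\Omega:=\{|s|\le\delta^{-2},\ \delta\le|t|\le\delta^{-2}\}$. For real $y$,
$$
|y|=\frac1\pi\int_{\delta\le|t|\le\delta^{-2}}\frac{1-\cos ty}{t^2}\,dt+O(\delta y^2+\delta^2).
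$$
We apply this to $y=f_\varphi$, using $f_\varphi^2\le\N_n$ and $\langle\psi(f)\rangle_{Q'}\ll\ell$. We then insert the definition of $\psi$ and use Proposition \ref{p:factor}. Since $\iint_\Omega t^{-2}\,ds\,dt\ll\delta^{-3}$, the result is
$$
\langle\psi(f)|f_\varphi|\rangle_{Q'}=\frac1{2\pi^2}\iint_\Omega(1-\delta^2|s|)\frac{[\chi](s,t)}{t^2}\,ds\,dt+O(\delta^{1/2}).
$$

Next we replace $\chi$ by $G$. The range $|s|>\ell$ costs $O(\delta^{-3}e^{-c\ell^2})=O(\delta)$, by Point 2 of Proposition \ref{p:edge}. For $|s|\le\ell$ we have
$$
|[\chi-G](s,t)|\ll\varepsilon^k\min(1,t^2).
$$
For $|t|\ge1$ this follows from Points 1 and 2. For $|t|\le1$ it follows from Point 1 and Cauchy's estimate for $\partial_t^2(\chi-G)$, because $\chi-G$ is entire in $t$. So this range costs $O(\ell\varepsilon^k)$.

Finally, by \eqref{e:Gq}, dropping the factor $1-\delta^2|s|$ and extending the integral to $\R^2$ costs $O(\delta)$. We conclude that
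$$
\langle\psi(f)|f_\varphi|\rangle_{Q'}=\frac1{2\pi^2}\iint_{\R^2}\frac{[G](s,t)}{t^2}\,ds\,dt+O(\ell\varepsilon^k).
$$
Proposition \ref{p:smooth} now gives \eqref{e:goal}.
\end{proof}

The next lemma, proved in the Appendix, evaluates the terms of the expansion.

\begin{lemma}\label{l:gauss}
Let $(c_0,c_1,c_2,c_3):=(1,-1,-1,-3)$ and $(-1)!!:=1$. For $p\ge0$ and $0\le j\le3$,
$$
\frac1{2\pi^2}\iint_{\R^2}\frac{[s^{2p}t^{2j}G_0]}{t^2}\,ds\,dt=\frac{(2p-1)!!\,c_j}{\pi}\,\sigma^{1-2j}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:cramer} and \eqref{e:F}, $\kappa_4=-3\sum_\lambda w_\lambda^2(s^2+t^2\omega_\lambda^2)^2$. Theorem \ref{t:all} with $k=2$ and Lemma \ref{l:gauss} therefore give \eqref{e:main2}.

If $|z|>1/2$, then \eqref{e:main} follows from \eqref{e:trivial}. If $|z|\le1/2$, Taylor's formula gives
$$
\frac1\pi\int_0^\pi\sqrt2\,\sigma\,d\varphi=1-\frac{|z|^2}{16}+O(|z|^4).
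$$
Since $\omega_\lambda^2$ and $\omega_\lambda^4$ have means $1/2$ and $3/8$, we also have
$$
\frac1\pi\int_0^\pi\sqrt2\Big(\frac{\omega_\lambda^4}{\sigma^3}+\frac{2\omega_\lambda^2}{\sigma}-3\sigma\Big)d\varphi=\frac32+2-3+O(|z|).
$$
Substituting in \eqref{e:main2} proves \eqref{e:main}.
\end{proof}

\section{Proofs of Theorem \ref{t:sharp}, Corollary \ref{c:univ} and Theorem \ref{t:mdp}}\label{s:cons}

In this section we use that $\ell\asymp\log\N_n$ for regular $n$, by (R1).

\subsection{Proof of Theorem \ref{t:sharp}}

For unimodular $f$ we have $z=0$ and $P_j=\N_n^{1-j}$. The first assertion is thus a case of \eqref{e:main}.

For the second, normalize $|a_\lambda|=\N_n^{-1/2}$ and apply Theorem \ref{t:all} with $k=3$. In $G_0$, $G_1$ and $G_2$, the phases enter only through the term $\langle F_{s,t}^6\rangle_\T$ of $\kappa_6$. Hence, with $C_n$ independent of the phases,
\begin{equation}\label{e:six}
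\D(f)=C_n-\frac1{720}\sum_{\lambda_1+\dots+\lambda_6=0}a_{\lambda_1}\cdots a_{\lambda_6}\,\Phi(\lambda_1,\dots,\lambda_6)+o(\N_n^{-2}),
\end{equation}
uniformly in $f$, where
$$
\Phi(\lambda_1,\dots,\lambda_6):=\K\Big(e^{-s^2/2-t^2/4}\prod_{j=1}^6(s+it\omega_{\lambda_j})\Big).
$$
The function $\Phi$ is symmetric, and is unchanged when all its arguments are multiplied by the same nonzero complex number. The following is checked in the Appendix.

\begin{lemma}\label{l:six}
The sextuple $(2+i,\,2-i,\,-1+2i,\,-1+2i,\,-1-2i,\,-1-2i)$ of points of $\Lambda_5$ has zero sum, and $\Phi$ does not vanish on it.
\end{lemma}

Since $5$ divides $n$ exactly once, $\Lambda_n$ is the disjoint union of the $\N_n/8$ sets $\nu\Lambda_5$, where $\nu$ runs over $\Lambda_{n/5}$ modulo units. Let $\beta=(\beta_\alpha)_{\alpha\in\Lambda_5}$ satisfy $|\beta_\alpha|=1$ and $\beta_{-\alpha}=\overline{\beta_\alpha}$. Take independent uniform points $y_\nu\in\T$ and set
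$$
a_{\nu\alpha}:=\N_n^{-1/2}\beta_\alpha\,e_\alpha(y_\nu).
$$
When we average \eqref{e:six} over the $y_\nu$, only the sextuples with zero sum in each $\nu\Lambda_5$ remain. By Lemma \ref{l:cramer}, those that meet more than one of these sets consist of opposite pairs, so their contribution does not depend on $\beta$. Thus, with $C_n'$ independent of $\beta$,
$$
\EE[\D(f)]=C_n'-\frac{\Psi(\beta)}{5760\,\N_n^2}+o(\N_n^{-2}),\qquad
\Psi(\beta):=\sum_{\alpha_1+\dots+\alpha_6=0}\beta_{\alpha_1}\cdots\beta_{\alpha_6}\Phi(\alpha_1,\dots,\alpha_6).
$$
Here $\Psi$ is a fixed trigonometric polynomial in four free phases. The sextuple of Lemma \ref{l:six} contains no opposite pair. Its monomial is therefore non-constant and arises only from its permutations, so $\Psi$ is not constant. Two choices of $\beta$ with different values of $\Psi$, together with suitable points $y_\nu$, give the required $f$ and $g$. \qed

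\subsection{Proof of Corollary \ref{c:univ}}

Under the hypotheses, $\N_n$ times the error in \eqref{e:main} tends to zero in probability. This proves the first assertion.

For the second, let $m:=\N_n/2$ and list $\Lambda_n^+$ as $\lambda_1,\dots,\lambda_m$. Put $U_j:=|a_{\lambda_j}|^2$, $v_j:=e^{2i\theta_{\lambda_j}}$ and $\overline U:=m^{-1}\sum U_j$. The family $(v_j)$ is invariant under $v\mapsto-v$ and under conjugation. Hence
\begin{equation}\label{e:zU}
z=\frac{\sum_j(U_j-1)v_j}{m\overline U},\qquad P_2=\frac{\sum_jU_j^2}{2m^2\overline U^2},
\end{equation}
and, for every angle $\alpha$,
\begin{equation}\label{e:cov}
\sum_j\big(\Re(v_je^{-i\alpha})\big)^2=\frac m2\big(1+\widehat{\mu_n}(4)\cos2\alpha\big).
\end{equation}
By the law of large numbers, $\N_nP_2\to m_4$ and $\N_n^2P_3\to\EE A^6$ in probability. By Lindeberg's theorem,
$$
\sqrt{\N_n}\,z\xrightarrow{d}\sqrt{m_4-1}\,\big(\sqrt{1+\eta}\,X_1+i\sqrt{1-\eta}\,X_2\big).
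$$
The second assertion follows. \qed

\begin{remark}
For $T_n$ the $U_j$ are standard exponential variables and $m_4=2$, so we recover \eqref{e:mprw}. In this case $(w_\lambda)$ is independent of $\overline U$, which shows that $\EE|z|^8$, $\EE P_2^4$ and $\EE P_3^2$ are all $O(\N_n^{-4})$. The error in \eqref{e:main} is then $O(\N_n^{-3/2})$ in $L^2(\PP)$, and $\N_n(P_2-|z|^2)$ is bounded in $L^4(\PP)$. This also recovers \eqref{e:kkw} for regular $n$.
\end{remark}

\subsection{Proof of Theorem \ref{t:mdp}}

We keep the notation of \eqref{e:zU}, with independent standard exponential $U_j$. Write $t:=t_n$ and $\eta:=|\widehat{\mu_n}(4)|$, and let $\epsilon>0$ be small and fixed. On the event $\mathcal A:=\{|z|\le t^{1/5},\ P_2\le t^{2/5}\}$ we have $P_3\le t^{1/5}P_2$. Since $\ell^{66}t^{1/5}\to0$, Theorem \ref{t:main} gives, uniformly on $\mathcal A$,
\begin{equation}\label{e:R}
16R_n=(1+o(1))P_2-(1+o(1))|z|^2 .
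\end{equation}

\smallskip
\noindent\emph{Upper bounds.}
The event $|\overline U-1|>\epsilon$ has probability exponentially small in $m$, which is negligible below. Let $u\to0$ with $mu^2\to\infty$. We claim that
\begin{equation}\label{e:tails}
\log\PP(|z|>u)\le-(1+o(1))\frac{mu^2}{1+\eta},\qquad
\log\PP(P_2>u^2)\le-(1+o(1))\sqrt2\,mu .
\end{equation}
For $c_j:=\Re(v_je^{-i\alpha})$ and small $h>0$, \eqref{e:cov} gives
$$
\log\EE\exp\Big(h\sum_j(U_j-1)c_j\Big)\le(1+O(h))\,\frac{h^2m(1+\eta)}4 .
$$
The first bound in \eqref{e:tails} follows from Markov's inequality with $h=2u/(1+\eta)$ and a union bound over a fine finite net of angles $\alpha$.

For the second, suppose that $a/\sqrt m\to\infty$ and put $b:=2\log m$. Then
$$
\Big(\sum U_j^2\Big)^{1/2}\le\Big(\sum\min(U_j,b)^2\Big)^{1/2}+\sum(U_j-b)_+ .
$$
Since $\EE\exp(\min(U_j,b)^2/b^2)\le e^{4/b^2}$, the first term exceeds $\epsilon a$ with probability at most $\exp((4m-\epsilon^2a^2)/b^2)$, which is eventually below $e^{-a}$. Since $\EE\exp((1-\epsilon)(U_j-b)_+)\le1+1/(\epsilon m^2)$, the second term exceeds $(1-\epsilon)a$ with probability eventually below $2e^{-(1-\epsilon)^2a}$. In view of \eqref{e:zU}, this proves \eqref{e:tails}.

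By \eqref{e:tails}, $\PP(\mathcal A^c)\le\exp(-cmt^{2/5})$, which is negligible for both tails. On $\mathcal A$, by \eqref{e:R}, the inequality $R_n<-t$ forces $|z|\ge(4+o(1))\sqrt t$, and $R_n>t$ forces $P_2\ge(16+o(1))t$. Both upper bounds now follow from \eqref{e:tails}.

\smallskip
\noindent\emph{Lower bounds.}
We use the entropy inequality in the following form. If an event has probability $1-o(1)$ under a law whose relative entropy with respect to $\PP$ is $\mathcal H\to\infty$, then its $\PP$-probability is at least $e^{-(1+o(1))\mathcal H}$. Changing the mean of one exponential variable to $1+\gamma$ costs entropy $\gamma-\log(1+\gamma)\sim\gamma^2/2$ as $\gamma\to0$. Adding $a$ to it costs entropy $a$.

For the lower tail, choose $\alpha$ to maximize \eqref{e:cov}. Give $U_j$ the mean $1+\gamma c_j$, where $\gamma:=8(1+\epsilon)\sqrt t/(1+\eta)$. Under the new law, in probability,
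$$
\frac{\Re(ze^{-i\alpha})}{\sqrt t}\to4(1+\epsilon),\qquad |z|=O(\sqrt t),\qquad P_2=O(1/m)=o(t).
$$
By \eqref{e:R}, $R_n<-t$ with probability $1-o(1)$. The entropy is
$$
\mathcal H\sim\frac{\gamma^2m(1+\eta)}4=(1+\epsilon)^2\,\frac{8\N_nt}{1+\eta}.
$$

For the upper tail, choose an arc $I$ of the unit circle, of length $\epsilon$, that contains $m'\ge\epsilon m/8$ of the $v_j$; say $v_1\in I$. The arc $-I$ also contains $m'$ of them. Let $a:=(1+\epsilon)m\sqrt{32t}$. Add $a$ to $U_1$, and give $U_j$ the mean $1+a/m'$ whenever $v_j\in-I$. The second change almost cancels the anisotropy created by the first. Indeed, under the new law, in probability,
$$
|z|\le(\epsilon+o(1))\frac am,\qquad P_2=(1+o(1))\frac{a^2}{2m^2}.
$$
By \eqref{e:R}, with probability $1-o(1)$,
$$
R_n\ge(1+\epsilon)^2(1-2\epsilon^2-o(1))\,t>t .
$$
The entropy is $\mathcal H=a+O(a^2/m')\sim(1+\epsilon)\N_n\sqrt{8t}$. Letting $\epsilon\to0$ completes the proof. \qed

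\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
For $a,b>0$,
$$
\frac1{2\pi^2}\iint_{\R^2}\frac{[e^{-(as^2+bt^2)/2}]}{t^2}\,ds\,dt
=\frac1{2\pi^2}\sqrt{\frac{2\pi}a}\int_\R\frac{1-e^{-bt^2/2}}{t^2}\,dt=\frac1\pi\sqrt{\frac ba}.
$$
Apply $(-2\partial_a)^p(-2\partial_b)^j$ and set $a=1$, $b=\sigma^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:six}]
The sum of the sextuple is $4-4=0$. Let $\mathsf e_j$ and $\mathsf p_j$ be the elementary symmetric functions and the power sums of its six numbers $\omega_\lambda$. A bar denotes the mean over $\varphi$. The part of $\prod(s+it\omega_\lambda)$ that is even in $t$ is $s^6-\mathsf e_2s^4t^2+\mathsf e_4s^2t^4-\mathsf e_6t^6$. By Lemma \ref{l:gauss} with $\sigma^2=1/2$,
$$
2\sqrt2\,\Phi=15+6\,\overline{\mathsf e_2}-4\,\overline{\mathsf e_4}+24\,\overline{\mathsf e_6}.
$$
Since $\mathsf p_1=0$, Newton's identities give $\mathsf e_2=-\mathsf p_2/2$ and $\mathsf e_4=\mathsf p_2^2/8-\mathsf p_4/4$. With $C:=\cos2\varphi$,
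$$
\mathsf p_2=3-\tfrac35C,\qquad\overline{\mathsf p_4}=\tfrac94,\qquad
\mathsf e_6=\tfrac18\big(C+\tfrac35\big)\big(C-\tfrac35\big)^2 .
$$
Hence $\overline{\mathsf e_2}=-3/2$, $\overline{\mathsf e_4}=117/200$ and $\overline{\mathsf e_6}=-21/2000$. We obtain $2\sqrt2\,\Phi=426/125\ne0$.
\end{proof}

\end{document}
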